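\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tP}{\widetilde{\PP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Maximal families of Cremona transformations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Bir_d(\PP^n)$ be the variety of birational self-maps of degree $d$ of complex projective $n$-space, and let $N_n(d)$ be its number of irreducible components. For the plane one knows that $\ln N_2(d)\le d^{o(1)}$.

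We show that the growth is of a different type in every dimension $n\ge3$, namely $c\,d^{1/4}\le \ln N_n(d)\le C\,d^n\ln d$ for all large $d$. The main tool is a criterion for a subvariety of the base locus to deform, with its multiplicity, along every deformation of a Cremona transformation. The criterion also shows that the determinantal transformations fill a rational component of $\Bir_n(\PP^n)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the irreducible components of the space of Cremona transformations of a given degree. A Cremona transformation of $\PP^n$ has \emph{degree} $d$ if it is given by $n+1$ forms of degree $d$ without a common factor. These maps form a quasi-projective variety $\Bir_d(\PP^n)$, see \cite{BF}. We write $N_n(d)$ for its number of irreducible components, and we consider two problems for $n\ge 3$.

\smallskip
(1) Decide which parts of the base locus of a map survive in all its deformations in $\Bir_d(\PP^n)$.

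(2) Find the growth type of $N_n(d)$ as $d\to\infty$.
\smallskip

For $n=2$ the components are described by homaloidal types (\cite{BCM}, \cite{BC}). Calabri, Cantat,Massarenti, Maucourant and Mella \cite{CCMMM} introduced problem (2), under the name of \emph{algebraic growth}. They solved it for the plane by showing that
\begin{equation}\label{plane}
A\sqrt{\ln d}\ \le\ \ln\ln\sum_{e\le d}N_2(e)\ \le\ B\sqrt{\ln d}\qquad (d\gg0)
\end{equation}
for some $A,B>0$. For $n\ge3$ the work we know of concerns small degrees, such as the quadratic maps \cite{PRV} and the cubic maps \cite{DH} of $\PP^3$.

Our main result, Theorem~\ref{main}, says that for every $n\ge3$ there are $c,C>0$ such that
$$c\,d^{1/4}\ \le\ \ln N_n(d)\ \le\ C\,d^n\ln d\qquad(d\gg0).$$
Hence \eqref{plane} holds for every $n\ge3$ \emph{with $\ln d$ in place of $\sqrt{\ln d}$}, and it holds even without summing over the degrees. This answers (2) in all the remaining dimensions, to the precision of \eqref{plane}. We do not find the exact exponent of $d$.

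The key step is Proposition~\ref{key}, which addresses (1). If a subvariety of the base locus fails to deform, we rescale the family near it and get a new rational map in the limit. This map cannot be dominant, for otherwise the nearby maps would not be injective. That forces certain varieties to be uniruled. As a first application we show that every deformation of a general determinantal Cremona transformation is obtained by deforming its matrix (Theorem~\ref{det}). In Section 4 we compose two de Jonqui\`eres maps whose base loci share a reducible subvariety $\Gamma$ of codimension two. We prove that no deformation of the composite can merge the pieces coming from $\Gamma$, so each partition of $\deg\Gamma$ into large enough parts gives its own component.

Several ingredients are classical. De Jonqui\`eres maps with prescribed irrational exceptional divisors go back to Hudson and Pan \cite{Pan}. Monoids through a given subvariety go back to Cayley, cf.\ \cite{MP}. The change of coordinates in the proof of Proposition~\ref{key} is the Tschirnhaus (maximal contact) step from resolution of singularities. The deformation theory of Hilbert--Burch matrices is due to Schaps and Ellingsrud, see \cite{El} and \cite[\S4]{Kl}.

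\medskip
{\bf Notation:} We work over $\CC$, and $n\ge3$ is fixed from now on. We give $\Bir_d(\PP^n)$ its reduced structure. If $\varphi=(f_0:\dots:f_n)$ with the $f_i$ coprime, then $\Bs\varphi$ is their common zero set. For a subvariety $Z$ we put $\mult_Z\varphi=\min_i\ord_Z f_i$. A \emph{deformation} of $\varphi\in\Bir_d(\PP^n)$ is a morphism $t\mapsto\varphi_t$ from a smooth irreducible pointed curve $(T,0)$ to $\Bir_d(\PP^n)$ with $\varphi_0=\varphi$. We freely shrink $T$ around $0$ and pass to finite covers.

\section{Background}

In this section we collect the standard facts needed later. If a variety is not uniruled, then none of its rational curves passes through a very general point. A smooth projective variety with an effective canonical divisor is not uniruled.

\begin{lemma}\label{adj}
Let $\cL_1,\dots,\cL_k$ be linear systems on a smooth projective variety $Y$. Suppose that $\cL_j$ contains $\Theta_j+\cM_j$, where $\Theta_j$ is an effective divisor and $\cM_j$ is a base point free system of class $M_j$. Suppose also that $K_Y+\sum M_j$ is effective. Let $W$ be a component of the intersection of general members of $\cL_1,\dots,\cL_k$ which is not contained in their base loci. Then $W$ has codimension $k$ and is not uniruled.
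\end{lemma}

\begin{proof}
Resolve the base ideals by a morphism $\nu:Y'\to Y$ which is an isomorphism outside the base loci. Let $L_j$ be the moving part of $\nu^*\cL_j$. The fixed part is at most $\nu^*\Theta_j$, so $L_j-\nu^*M_j$ is effective. Hence $K_{Y'}+\sum L_j$ is the class of an effective divisor. By Bertini's theorem the intersection of general members of the moving systems is smooth of codimension $k$, and none of its components lies in that divisor. We conclude by adjunction.
\end{proof}

\begin{lemma}\label{conn}
Let $\cY\to T$ be a projective surjective morphism from an integral variety to a smooth curve. Suppose the generic fibre is geometrically irreducible of dimension $k\ge1$. If a fibre is reducible, then two of its components meet in a nonempty set of dimension $k-1$.
\end{lemma}

\begin{proof}
Otherwise we cut by $k-1$ general hyperplanes. This gives a family of curves with geometrically irreducible generic fibre and a disconnected special fibre, contrary to Zariski's connectedness theorem.
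\end{proof}

Let $\varphi=(f_0:\dots:f_n)$ be a Cremona transformation. Let $Z\subset\Bs\varphi$ be a subvariety of codimension $c$, and put $m=\mult_Z\varphi$. Near a general point of $Z$ choose holomorphic coordinates $(u,v)\in\CC^{n-c}\times\CC^c$ with $Z=\{v=0\}$. The part $g(u,v)$ of $f=(f_0,\dots,f_n)$ of degree $m$ in $v$ is the \emph{leading form} of $\varphi$ along $Z$. It describes the restriction of $\varphi$ to the exceptional divisor $E_Z$ of the blow-up of the generic point of $Z$. We say that $\varphi$ \emph{extracts} $Z$ if it maps $E_Z$ onto a hypersurface $E'_Z$. In that case $E_Z\dashrightarrow E'_Z$ is birational, since the two divisors define the same valuation ring.

Finally we recall de Jonqui\`eres maps. Take coordinates $(x:y)$ on $\PP^n$, where $x=(x_1,\dots,x_n)$, and put $o=(0:1)$. A \emph{monoid} with vertex $o$ is a form $a(x)y+b(x)$. Let $q_0=a_0y+b_0$ and $q_1=a_1y+b_1$ be monoids of degrees $\delta-1$ and $\delta$, and put
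$$\mathsf N=\begin{pmatrix}a_0&b_0\\a_1&b_1\end{pmatrix},\qquad D=\det\mathsf N.$$
If $D\ne0$, then
\begin{equation}\label{jonq}
J(x:y)=(q_0x:q_1),\qquad J^{-1}(x:z)=\big((a_0z-a_1)x:b_1-b_0z\big)
\end{equation}
are mutually inverse birational maps.

Let $\tP$ be the blow-up of $\PP^n$ at $o$, with exceptional divisor $E$ and projection $\pi:\tP\to\PP^{n-1}$. Let $H$ and $h=H-E$ be the pullbacks of the hyperplane classes of $\PP^n$ and $\PP^{n-1}$. Then $K_{\tP}=-2H-(n-1)h$, and the monoids of degree $k\ge1$ form the base point free system $|H+(k-1)h|$. The map $J^{-1}$ preserves the fibres of $\pi$ and acts on them by the adjugate of $\mathsf N$. In particular it is an isomorphism over $\{D\ne0\}$.

\section{The deformations of the base locus}

The following result is the basis for the rest of the paper.

\begin{proposition}\label{key}
Let $\varphi_t$ be a deformation of $\varphi\in\Bir_d(\PP^n)$. Let $Z\subset\Bs\varphi$ be a subvariety which is extracted by $\varphi$, with multiplicity $m$ and leading form $g$.

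{\rm (i)} Suppose that $Z$ has codimension two and is not uniruled, and that $g(u,\cdot)$ has no zero on $\PP^1$ for general $u$. Let $z\in Z$ be general. Then near $(z,0)\in\PP^n\times T$ the set $\bigcup_t\Bs\varphi_t\times\{t\}$ is smooth over $T$ of relative dimension $n-2$, and each $\varphi_t$ has multiplicity $m$ along it.

{\rm (ii)} Suppose that $Z$ is a point, that the entries of $g$ are coprime, and that $g:\PP^{n-1}\dashrightarrow\PP^n$ contracts no uniruled prime divisor. Then for small $t$ there is exactly one point near $Z$ at which $\varphi_t$ has multiplicity $m$, and it depends holomorphically on $t$.
\end{proposition}

\begin{proof}
Use coordinates $(u,v)$ as in Section 2, centred at a general point of $Z$. In case (ii) there are no coordinates $u$. Let $t$ be a local coordinate on $T$, and represent $\varphi_t$ by
$$f(t,u,v)=\sum_{k,\alpha}f_{k,\alpha}(u)\,t^kv^\alpha .$$

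\emph{Step 1: a change of coordinates.} Since $Z$ is extracted, $g(0,\cdot)$ is generically finite on $\PP^{c-1}$. So no nonzero directional derivative kills it. Hence the derivatives $\partial_v^\alpha g_i$ with $|\alpha|=m-1$ span the linear forms in $v$. Select $c$ pairs $(i,\alpha)$ for which they form a basis at $u=0$.

By the implicit function theorem, the corresponding equations $\partial_v^\alpha f_i=0$ define a graph $v=\eta(t,u)$ with $\eta(0,u)=0$. We take $v-\eta(t,u)$ as the new coordinate $v$. This does not change $g$, and now
\begin{equation}\label{tsch}
\partial_v^\alpha f_i(t,u,0)=0\quad\text{for the selected pairs }(i,\alpha).
\end{equation}
We \emph{claim} that $f_{k,\alpha}=0$ whenever $|\alpha|<m$.

The claim gives multiplicity $m$ along $\{v=0\}$. Any nearby point of multiplicity $m$ satisfies the selected equations, so it lies on $\{v=0\}$. In case (i) the part of $f$ of degree $m$ in $v$ has no zero on $\PP^1$ for small $(t,u)$, so $f$ has no other zeros nearby. Thus the claim implies the proposition.

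\emph{Step 2: rescaling.} Suppose the claim is false. Let $a/b>0$ be the minimum of $k/(m-|\alpha|)$ over all $f_{k,\alpha}\ne0$ with $|\alpha|<m$. Then
$$G(u,w):=\lim_{\epsilon\to0}\epsilon^{-am}f(\epsilon^b,u,\epsilon^aw)=g(u,w)+(\text{terms of degree}<m\text{ in }w),$$
and $G\ne g$. We will show that, for very general $u$,
\begin{equation}\label{transl}
G(u,w)=g(u,w-w^*)\quad\text{for some }w^*\in\CC^c.
\end{equation}
By \eqref{tsch} the selected linear forms $\partial^\alpha g_i(u,\cdot)$ then vanish at $w^*$. So $w^*=0$ and $G=g$, a contradiction.

\emph{Step 3: the image of $G$ lies in $E'_Z$.} Suppose that the map $[G]$ to $\PP^n$ is a local isomorphism at some point. Moving that point slightly, we may assume that its image is $\varphi(p)$, where $p\notin Z$ and $\varphi$ is a local isomorphism at $p$.

As $\epsilon\to0$, the maps $(u,w)\mapsto\varphi_{\epsilon^b}(u,\epsilon^aw)$ converge uniformly to $[G]$ near the first point. Also $\varphi_{\epsilon^b}$ converges uniformly to $\varphi$ near $p$. So for small $\epsilon\ne0$, every point of a fixed neighbourhood of $\varphi(p)$ has two preimages under $\varphi_{\epsilon^b}$, one close to $Z$ and one close to $p$. This is impossible, because $\varphi_{\epsilon^b}$ is birational.

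Hence $[G]$ has rank at most $n-1$. Homogenize $G$ in $w$, so that $G(u,\cdot)$ becomes a tuple of forms of degree $m$ on $\PP^c$. On the hyperplane at infinity $H_\infty$ it restricts to $g$, which already has rank $n-1$ at a general point. By the constant rank theorem and analytic continuation, the equation of $E'_Z$ vanishes on $G$. Note also that the entries of $G(u,\cdot)$ are coprime, since those of $g(u,\cdot)$ are.

\emph{Step 4: case {\rm(i)}.} Fix a very general $u$. Compose $G(u,\cdot)$ with $E'_Z\dashrightarrow E_Z\to Z$. The resulting map $\PP^2\dashrightarrow Z$ takes the value $u$ at a general point of $H_\infty$. No rational curve of $Z$ passes through $u$, so the map is constant.

Therefore $[G(u,\cdot)]=[g(u,\cdot)]\circ\rho$, where $\rho:\PP^2\dashrightarrow\PP^1$ is the identity on $H_\infty$. Write $\rho=(\rho_1:\rho_2)$ with coprime forms. The entries of $g(u,\rho_1,\rho_2)$ are coprime, since $g(u,\cdot)$ has no zero on $\PP^1$. So this tuple is a constant multiple of $G(u,\cdot)$. Comparing degrees, we see that $\rho$ is linear, and \eqref{transl} follows.

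\emph{Step 5: case {\rm(ii)}.} Put $\rho=g^{-1}\circ G:\PP^n\dashrightarrow\PP^{n-1}$. It is the identity on $H_\infty=\PP^{n-1}$. If $\rho$ is linear, then \eqref{transl} follows as in Step 4.

Otherwise the coprime forms defining $\rho$ acquire a common factor on $H_\infty$. So $\rho$ is undefined along a prime divisor $C\subset H_\infty$. Take a general point $p\in C$ and a general plane $\Pi$ through $p$. Then $G$ is defined at $p$, and $\rho|_\Pi$ is not.

Resolve $\rho|_\Pi$ by blowing up points over $p$. The exceptional set is a connected union of rational curves. Its image in $\PP^{n-1}$ is not a point. The image contains $p$, as we see by approaching $p$ along $\Pi\cap H_\infty$. Hence it contains a rational curve through $p$. On this curve $g$ is constant, because $G=g\circ\rho$ is constant on the exceptional set.

The map $g$ is birational onto its image, so the curves it contracts lie in a fixed proper closed subset. As $p$ is general in the divisor $C$, our curve lies in $C$. Thus $C$ is uniruled and is contracted by $g$, contrary to the hypothesis.
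\end{proof}

Let $\mathcal A$ be an $n\times(n+1)$ matrix of linear forms on $\PP^n$, and let $\varphi_{\mathcal A}$ be the map given by its signed maximal minors. For $n=3$ this is the classical cubo-cubic transformation, cf.\ \cite{DH}.

\begin{theorem}\label{det}
For general $\mathcal A$, the variety $\Bir_n(\PP^n)$ is smooth at $\varphi_{\mathcal A}$. The component through this point is the closure of the set of determinantal transformations. It is rational, of dimension $n(n+1)^2-n^2$.
\end{theorem}

\begin{proof}
The minors generate the prime ideal $I$ of a variety $Z$ of codimension two. This variety is birational to
$$\{(p,\lambda)\in\PP^n\times\PP^{n-1}:\lambda\mathcal A(p)=0\},$$
a smooth complete intersection with canonical bundle $\cO(0,1)$. So $Z$ is not uniruled.

The graph of $\varphi_{\mathcal A}$ is the smooth complete intersection $\{\mathcal A(p)p'=0\}$ in $\PP^n\times\PP^n$, and both projections are birational. Let $H_1,H_2$ be the two hyperplane classes. On the graph, $I$ defines a divisor of class $nH_1-H_2$. Its only component is $E_Z$, since the locus of corank $k$ has a preimage of dimension at most $n-k^2$. As $(nH_1-H_2)H_2^{n-1}=n^2-1>0$, the map extracts $Z$. Thus Proposition~\ref{key}(i) applies, with $m=1$.

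Let $(f_0(t):\dots:f_n(t))$ be a deformation of $\varphi_{\mathcal A}$. We obtain an integral subscheme of $\PP^n$ over $\cO_{T,0}$ which is flat, lies in the base locus, and contains $Z$ in its special fibre. Let $\mathfrak p$ be its homogeneous ideal. The reduction of $\mathfrak p$ modulo $t$ is contained in $I$ and contains the $f_i(0)$, so it equals $I$. By Nakayama's lemma $\mathfrak p=(f_0(t),\dots,f_n(t))$.

So the $f_i(t)$ define a flat deformation of $I$, and its linear syzygies lift (cf.\ \cite{El}, \cite[\S4]{Kl}). This gives a linear matrix $\mathcal A_t$ lifting $\mathcal A$ with $\mathcal A_tf(t)=0$. Hence $\varphi_t=\varphi_{\mathcal A_t}$ for $t$ near $0$.

Any two points of an irreducible variety lie on an irreducible curve. So the only component through $\varphi_{\mathcal A}$ is the closure of the determinantal maps. Near $\varphi_{\mathcal A}$ the space of linear syzygies has constant dimension $n$, by semicontinuity. It defines a morphism to the Grassmannian of $n$-planes in $\CC^{(n+1)^2}$, and taking minors is a local inverse.
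\end{proof}

\section{The number of components}

In this section we attach a Cremona transformation to a partition, and we show that different partitions give different components. Fix integers
\begin{equation}\label{num}
s=s_1+\dots+s_r,\quad s_i\ge n,\qquad \delta\ge s+n+2,\qquad \mu\ge2(s+n)+2 .
\end{equation}
We use the coordinates $(x:y)$ and the vertex $o$ of Section 2. Choose general forms $\Delta_i(x)$ of degree $s_i$ and general linear forms $\ell_i(x)$. Put
$$\Delta=\prod_i\Delta_i,\qquad\Gamma_i=\{\Delta_i=y-\ell_i=0\}\subset\PP^n,\qquad\Gamma=\bigcup_i\Gamma_i .$$
Each $\Gamma_i$ is isomorphic to the smooth hypersurface $\{\Delta_i=0\}\subset\PP^{n-1}$. It is not uniruled, because $s_i\ge n$.

Let $p$ be either $o$ or a general point. Let $\Delta_i^p$ be the equation of the cone over $\Gamma_i$ with vertex $p$, and put $\Delta^p=\prod\Delta_i^p$. These $r$ cones are distinct. For $k>s$ let $\cM_p(k)$ be the space of all forms of degree $k$ of the shape
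\begin{equation}\label{sys}
\alpha_0\Delta^p+\sum_{i=1}^r\alpha_i\,\frac{\Delta^p}{\Delta^p_i}\,(y-\ell_i),
\end{equation}
where the $\alpha_i$ are polynomials in the linear forms vanishing at $p$. The elements of $\cM_p(k)$ are monoids with vertex $p$. From \eqref{sys} we read off:

\smallskip
(M1) $\cM_p(k)$ contains $\Delta^p$ times every monoid of degree $k-s$ with vertex $p$.

(M2) Its base locus is the union of $\Gamma$ and a cone with vertex $p$ of dimension at most $n-2$.

(M3) It generates the ideal of $\Gamma_i$ at the generic point of $\Gamma_i$.
\smallskip

Choose general $q_0\in\cM_o(\delta-1)$ and $q_1\in\cM_o(\delta)$, with coefficients $\alpha_{0i}$ and $\alpha_{1i}$ in \eqref{sys}. Let $\mathsf N$, $D$ and $J$ be as in Section 2.

\begin{lemma}\label{first}
{\rm (i)} The form $D$ is reduced, and $D=\Delta D'$ for a form $D'$.

{\rm (ii)} Let $B\subset\PP^{n-1}$ be irreducible of codimension two. Then $\ord_BD\le2$. If $B\subset\{\Delta_i=\Delta_j=0\}$ with $i\ne j$, then $\mathsf N$ is equivalent to $\diag(\Delta_i,\Delta_j)$ at the generic point of $B$. Otherwise $\mathsf N$ is nonzero at that point.

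{\rm (iii)} The forms $a_0$ and $b_0$ are coprime. No component of $\{a_0=0\}$ or of $\{D=0\}$ in $\PP^{n-1}$ is uniruled.
\end{lemma}

\begin{proof}
Remove from $\PP^{n-1}$ the loci $\{\Delta_i=\Delta_j=\Delta_k=0\}$ and $\{\Delta_i=\Delta_j=\ell_i-\ell_j=0\}$ for distinct indices. They have codimension three. On the complement, $\Delta$ and the $(\Delta/\Delta_i)(y-\ell_i)$ generate a locally free subsheaf $\cE$ of the rank two sheaf with local basis $1,y$. A local basis of $\cE$ is
$$1,\ y\qquad\text{or}\qquad \Delta_i,\ y-\ell_i\qquad\text{or}\qquad\Delta_i(y-\ell_j),\ \Delta_j(y-\ell_i),$$
according as none, one or two of the $\Delta_i$ vanish.

Let $\Theta$ be the matrix of $q_0,q_1$ in such a basis. Then $D=\Delta\det\Theta$ up to a unit. The spaces $\cM_o(k)$ generate twists of $\cE$. So by Bertini's theorem $\Theta$ vanishes only in codimension four, and $\{\det\Theta=0\}$ is smooth elsewhere. This divisor contains no component of $\{\Delta_i=0\}$ or of $\{\Delta_i=\Delta_j=0\}$. At a point where only $\Delta_i$ vanishes, $\mathsf N=0$ means $\alpha_{0i}=\alpha_{1i}=0$. Such points have codimension three. This proves (i) and (ii).

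The form $a_0=\sum_{i\ge1}\alpha_{0i}\Delta/\Delta_i$ is prime to $\Delta$. It is also prime to $b_0$, which contains the general summand $\alpha_{00}\Delta$. By (M1), $a_0$ moves in a system containing $\Delta$ times all forms of degree $\delta-2-s\ge n$. So Lemma~\ref{adj} on $\PP^{n-1}$ deals with $\{a_0=0\}$.

At the generic point of a component of $\{D'=0\}$ the matrix $\mathsf N$ has rank one. Hence this component is birational to a component of $\{q_0=q_1=0\}\subset\tP$ which is not contained in $\{\Delta=0\}$. Apply Lemma~\ref{adj} on $\tP$, with $M_1=H+(\delta-2-s)h$ and $M_2=M_1+h$.
\end{proof}

Next choose a general point $p$. In particular $q_0(p)\ne0$ and $D(p)\ne0$. The line $op$ misses $\Gamma$, so $\Delta^p(o)\ne0$. Choose general $q'_0\in\cM_p(\mu-1)$ and $q'_1\in\cM_p(\mu)$. Let
$$J'=(F_0:\dots:F_n)$$
be the de Jonqui\`eres map with vertex $p$ which they define. By (M2) the two monoids are coprime, so $J'$ has degree $\mu$. Away from $p$ its base ideal is $(q'_0,q'_1)$.

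\begin{lemma}\label{second}
{\rm (i)} The map $J'$ is a local isomorphism at $o$. Its base ideal is the ideal of $\Gamma_i$ at the generic point of $\Gamma_i$.

{\rm (ii)} Let $S$ be a component of $\{D=0\}$, and let $L$ be the line through $o$ corresponding to a general point of $S$. If $S\subset\{D'=0\}$, then $L$ misses $\Bs J'$. If $S=\{\Delta_i=0\}$, then $L$ meets the base scheme of $J'$ exactly in the reduced point $L\cap\Gamma_i$.

{\rm (iii)} Let $L\ne op$ be a line through $o$. At every point of $L$, some $F_i|_L$ vanishes to order at most $s+n$.
\end{lemma}

\begin{proof}
Part (i) follows from (M1), $\Delta^p(o)\ne0$ and (M3).

For (ii), let $V$ be the cone over $S$ with vertex $o$. Outside the base loci of the two systems, $q'_0=q'_1=0$ has codimension two in $V$, so it does not dominate $S$. No component of the cone in (M2) lies in $V$, because $p\notin V$. Hence $L$ can meet $\Bs J'$ only along $\Gamma$. Now use (i) and the fact that $L$ is transversal to the hyperplane $y=\ell_i$.

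For (iii), the point $o$ is covered by (i). Let $w\notin op$, and let $L$ be the line $ow$. The form $\Delta^p|_L$ is nonzero of degree $s$. The linear forms vanishing at $p$ restrict onto all linear forms on $L$. Since $\mu-1-s\ge n$, vanishing to order greater than $s+n$ at $w$ along $L$ imposes at least $n+1$ conditions on $\cM_p(\mu-1)$. As $w$ depends on $n$ parameters, a general $q'_0$ has no such point $w$.
\end{proof}

We now study the composite
$$\varphi=J'\circ J^{-1},\qquad d:=\mu\delta-s.$$
Let $S$ be a component of $\{D=0\}$. Over a general point of $S$, the map $J^{-1}:\tP\dashrightarrow\tP$ is undefined at exactly one point of the fibre. Let $Z_S\subset\tP$ be the closure of the set of these points. It is birational to $S$. It is not contained in $E$, because $a_0$ and $b_0$ are coprime. We use the same symbol for its image in $\PP^n$.

For $S=\{\Delta_i=0\}$ we write $Z_i$ instead of $Z_S$. On the cone over $S$ we have $q_1/q_0=\alpha_{1i}/\alpha_{0i}$, so
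$$Z_i=\{\Delta_i=\alpha_{0i}z-\alpha_{1i}=0\}\subset\tP .$$
These equations are general members of base point free systems on $\tP$, chosen independently for different $i$. Therefore
\begin{equation}\label{Zi}
H^{n-2}\cdot Z_i=s_i(\delta-1-s+s_i),\qquad\dim(Z_i\cap Z_j)\le n-4\quad(i\ne j).
\end{equation}
For $n=3$ the second statement means that the $Z_i$ are disjoint in $\tP$.

\begin{proposition}\label{struct}
{\rm (i)} The map $\varphi$ has degree $d$ and multiplicity $d-\mu$ at $o$.

{\rm (ii)} The subsystem of $|dH-(d-\mu)E|$ which defines $\varphi$ on $\tP$ has multiplicity $\mu-1$ along each $Z_i$, and multiplicity $\mu$ along $Z_S$ for $S\subset\{D'=0\}$. Along every other subvariety of codimension two of $\tP$, its multiplicity is at most $\mu-2$.

{\rm (iii)} Every $Z_S$ satisfies the hypotheses of Proposition~\ref{key}{\rm(i)}.

{\rm (iv)} The point $o$ satisfies the hypotheses of Proposition~\ref{key}{\rm(ii)}.
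\end{proposition}

\begin{proof}
Substitute the formula \eqref{jonq} for $J^{-1}$ into $F=(F_0,\dots,F_n)$. We get a tuple $\Phi$ of sections of $\mu(H+(\delta-1)h)$ on $\tP$. Over $\{D\ne0\}$ it has no common divisor, because $J^{-1}$ is an isomorphism there and $o\notin\Bs J'$.

Locally on $\PP^{n-1}$ we regard $F$ as a vector valued binary form $\sum_k c_k(x)\,\xi_0^{\mu-k}\xi_1^k$ on the fibres of $\pi$. Near a point where $\mathsf N\ne0$, we can choose fibre coordinates so that $J^{-1}$ reads $(\xi_0,\xi_1)=(\zeta_0,D\zeta_1)$. Then
\begin{equation}\label{local}
\Phi=\sum_{k=0}^\mu c_k(x)\,D^k\zeta_0^{\mu-k}\zeta_1^k,\qquad Z_S=\{D=\zeta_0=0\}\ \text{ over a general point of }S.
\end{equation}
Let $L$ be the line through $o$ over a general point of $S$. We use Lemma~\ref{second}(ii) in the following two cases.

Suppose $S\subset\{D'=0\}$. Then $c_0\ne0$ on $S$. So on $\pi^{-1}(S)$ the tuple $\Phi=c_0\zeta_0^\mu$ vanishes, over a general point of $S$, only along $Z_S$. Its leading form along $Z_S$ is $F|_L(\zeta_0,D)$. This has degree $\mu$ and no zero on $\PP^1$.

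Suppose $S=\{\Delta_i=0\}$. Then $\Gamma_i=\{D=\xi_1=0\}$ locally, so $D$ divides $c_0$ and $c_1\ne0$ on $S$. On $\pi^{-1}(S)$ we have
$$\Phi/D=\zeta_0^{\mu-1}\big((c_0/D)\zeta_0+c_1\zeta_1\big).$$
This is nonzero, and on a general fibre it vanishes to order at most one away from $Z_i$. The leading form of $\Phi/D$ along $Z_i$ is $(F|_L/\xi_1)(\zeta_0,D)$. This has degree $\mu-1$ and no zero on $\PP^1$.

Thus $\Psi:=\Phi/\Delta$ has no common divisor on $\tP$. Its class is
$$\mu(H+(\delta-1)h)-sh=dH-(d-\mu)E,$$
which proves (i). In both cases the exceptional divisor over $Z_S$ is sent by $J^{-1}$ onto the cone over $S$. This cone contains $o$, so $J'$ does not contract it. With Lemma~\ref{first}(iii), this proves (iii).

To finish (ii), let $W\subset\tP$ have codimension two. The case where $W$ dominates some $S$ was treated above. If $\pi(W)\not\subset\{D=0\}$, then $\ord_W\Psi$ is the multiplicity of $F$ along $J^{-1}(W)$. This is at most $s+n$ by Lemma~\ref{second}(iii), and it is $0$ if $J^{-1}(W)$ is the line $op$.

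There remains the case $W=\pi^{-1}(B)$, where $B\subset\{D=0\}$ has codimension two in $\PP^{n-1}$. Suppose first that $\mathsf N\ne0$ at the generic point of $B$. By Lemma~\ref{second}(iii), some $c_k$ with $k\le s+n$ is nonzero on $B$. So \eqref{local} and Lemma~\ref{first}(ii) give
$$\ord_W\Psi\le\min_k\ord_B(c_kD^k)\le2(s+n)\le\mu-2 .$$
Otherwise $B\subset\{\Delta_i=\Delta_j=0\}$, and in suitable fibre coordinates
$$\Phi=\sum_kc_k\,\Delta_i^{\mu-k}\Delta_j^k\,\zeta_0^{\mu-k}\zeta_1^k .$$
Some $c_k$ is nonzero on $B$, since $o\notin\Bs J'$. So $\ord_W\Phi=\mu$ and $\ord_W\Psi=\mu-2$. This proves (ii).

Finally we prove (iv). Put $V=\{q_0=0\}\subset\PP^n$. The restriction of $J^{-1}$ to $E$ is the birational map
$$\sigma:\PP^{n-1}\dashrightarrow V,\qquad x\mapsto(a_0x:-b_0).$$
It is an open immersion on $\{a_0\ne0\}$, and it sends the general points of $\{a_0=0\}$ to $o$. The leading form of $\varphi$ at $o$ is $g=F(a_0x,-b_0)/\Delta$, which defines $J'\circ\sigma$. Since $o\in V$, the map $J'$ does not contract $V$. So $\varphi$ extracts $o$.

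Recall that $p\notin V$. By (M2), the only subvarieties of $V$ of dimension $n-2$ in the base locus of $\cM_p(k)$ are the $\Gamma_i$. By generality of $q'_0$ and $q'_1$, the same holds for $\Bs J'$. By Lemma~\ref{second}(i), the tuple $F(a_0x,-b_0)$ vanishes to order exactly one along $\{\Delta_i=0\}$. Hence the entries of $g$ are coprime.

Let $C$ be a prime divisor contracted by $g$. If $C\subset\{a_0\Delta=0\}$, then $C$ is not uniruled by Lemma~\ref{first}(iii). So assume $C\not\subset\{a_0\Delta=0\}$. On $\{q'_0\ne0\}$ the projection from $p$ factors through $J'$, and this projection is finite on $V$. Hence $\sigma(C)\subset\{q'_0=0\}$. Moreover $\sigma(C)$ is not in the base locus of $\cM_p(\mu-1)$.

Let $Y\to\PP^{n-1}$ be a smooth model on which $\sigma$ is a morphism. The classes $K_Y+nh$ and $H-h$ are effective on $Y$. The pullback of $\cM_p(\mu-1)$ contains $\{\Delta^p=0\}$ plus a base point free system of class $(\mu-1-s)H$. As $\mu-1-s\ge n$, Lemma~\ref{adj} shows that $C$ is not uniruled.
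\end{proof}

\begin{proposition}\label{sep}
Let $\varphi_t$ be any deformation of $\varphi$ in $\Bir_d(\PP^n)$, and let $t$ be general. Then there are exactly $r$ subvarieties of codimension two along which $\varphi_t$ has multiplicity $\mu-1$. Their degrees are $s_i(\delta-1-s+s_i)$, for $1\le i\le r$.
\end{proposition}

\begin{proof}
By Propositions~\ref{struct}(iv) and \ref{key}(ii), the point $o$ deforms to a point of multiplicity $d-\mu$ of $\varphi_t$. The locus of points of multiplicity at least $d-\mu$ is algebraic. So after a base change and a family of projective transformations we may assume that this point is $o$ for all $t$. The maps $\varphi_t$ are then given by a family of tuples of sections of $dH-(d-\mu)E$ on $\tP$, which specializes to $\Psi$.

Consider the components of codimension two and multiplicity $\mu-1$ of the base locus of the geometric generic member. After another base change they are defined over $\CC(T)$. Let $\cY\subset\tP\times T$ be the closure of the strict transform of one of them. It is flat over $T$. Its special fibre $\cY_0$ has pure dimension $n-2$, and $\Psi$ has multiplicity at least $\mu-1$ along it. By Proposition~\ref{struct}(ii), $\cY_0$ is supported on a union of some of the $Z_S$.

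Near a general point of $Z_S\times\{0\}$, Proposition~\ref{key}(i) describes the whole base locus of the family. It is smooth over $T$, and the multiplicity along it is constant. If $S\subset\{D'=0\}$, this multiplicity is $\mu$, so $Z_S$ does not occur in $\cY_0$. For $Z_i$ the multiplicity is $\mu-1$. So $Z_i$ occurs in $\cY_0$ for exactly one $\cY$, and it occurs with coefficient one.

By \eqref{Zi} and Lemma~\ref{conn}, no $\cY_0$ contains two of the $Z_i$. Thus the varieties $\cY$ correspond bijectively to the $Z_i$, and $\cY_0=Z_i$ as a cycle. Their degrees are given by \eqref{Zi}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $n\ge3$ there are constants $c,C>0$ such that
$$c\,d^{1/4}\ \le\ \ln N_n(d)\ \le\ C\,d^n\ln d$$
for all large $d$. In particular both $\ln\ln N_n(d)$ and $\ln\ln\sum_{e\le d}N_n(e)$ lie between two positive multiples of $\ln d$.
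\end{theorem}

\begin{proof}
Given $d$, put $m=\lceil\sqrt d\,\rceil+1$, so that $2\sqrt d<m^2-d\le4\sqrt d+4$. Let $j\ge0$ be the largest integer with $m^2-j^2-d\ge\sqrt d/3$. Put
$$\delta=m-j,\qquad\mu=m+j,\qquad s=\mu\delta-d .$$
Then $j=O(d^{1/4})$ and $\sqrt d/3\le s<\sqrt d/3+2j+1$. So the inequalities for $\delta$ and $\mu$ in \eqref{num} hold for large $d$. Every partition of $s$ into parts $s_i\ge n$ now gives a point of $\Bir_d(\PP^n)$.

Suppose two of these points lie on the same component. Join them by an irreducible curve, and apply Proposition~\ref{sep} to its normalization at both points. The two partitions then give the same multiset of numbers $s_i(\delta-1-s+s_i)$. This expression is strictly increasing in $s_i$, so the partitions are equal.

Hence $N_n(d)$ is at least the number of partitions of $s$ into parts at least $n$. Take any partition of $\lfloor s/n\rfloor$, multiply its parts by $n$, and add the remainder to the largest part. This construction is injective. By the Hardy--Ramanujan estimate we get $\ln N_n(d)\ge c'\sqrt s\ge c\,d^{1/4}$.

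For the upper bound, let $\PP^M$ be the space of all tuples $f$ of $n+1$ forms of degree $d$ in coordinates $X_0,\dots,X_n$. Thus $M+1=(n+1)\binom{d+n}{n}$. Put $k=d^{n-1}$. The inverse of a Cremona transformation of degree $d$ has degree at most $k$ (\cite{BCW}, Thm.\ 1.5). So a dominant $f$ is birational if and only if the linear system
$$X_i\,\psi_j(f)=X_j\,\psi_i(f)\qquad(0\le i<j\le n)$$
has a nonzero solution $\psi=(\psi_0,\dots,\psi_n)$ in forms of degree $k$.

There are $\nu=(n+1)\binom{k+n}{n}$ unknowns, and the coefficients have degree $k$ in $f$. Being dominant and being coprime are open conditions. Hence $\Bir_d(\PP^n)$ is open in a closed subset of $\PP^M$ which is defined by minors of degree $k\nu$. As a set, this closed subset is cut out by $M+1$ general linear combinations of the minors. The refined B\'ezout theorem (\cite{Fu}, Example 12.3.1) gives $N_n(d)\le(k\nu)^{M+1}$. Since $\ln(k\nu)=O(\ln d)$, we are done.
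\end{proof}

\begin{example}[Two families in $\PP^3$]
Let $n=3$, $s=6$, $\delta=11$ and $\mu=20$, so that $d=214$. The partition $6$ gives a map of degree $214$ with one base curve of multiplicity $19$, and this curve has degree $60$. The partition $3+3$ gives a map with two such curves, each of degree $21$. By Proposition~\ref{sep}, no irreducible family in $\Bir_{214}(\PP^3)$ contains both maps.
\end{example}

\begin{remark}
(i) The number of components does not change under extension of algebraically closed fields. So Theorem~\ref{main} holds over every algebraically closed field of characteristic zero.

(ii) Theorem~\ref{main} places the limit points of $\ln\ln N_n(d)/\ln d$ in the interval $[1/4,\,n]$. We do not know whether the limit exists, and we do not claim that either endpoint is sharp.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCW} H. Bass, E. Connell and D. Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. 7 (1982), 287--330.

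\bibitem{BCM} C. Bisi, A. Calabri and M. Mella, \emph{On plane Cremona transformations of fixed degree}, J. Geom. Anal. 25 (2015).

\bibitem{BC} J. Blanc and A. Calabri, \emph{On degenerations of plane Cremona transformations}, Math. Z. 282 (2016).

\bibitem{BF} J. Blanc and J.-P. Furter, \emph{Topologies and structures of the Cremona groups}, Ann. of Math. 178 (2013), 1173--1198.

\bibitem{CCMMM} A. Calabri, S. Cantat, A. Massarenti, F. Maucourant and M. Mella, \emph{Algebraic growth of the Cremona group}, preprint, 2025.

\bibitem{DH} J. D\'eserti and F. Han, \emph{On cubic birational maps of $\PP^3_{\CC}$}, Bull. Soc. Math. France 144 (2016).

\bibitem{El} G. Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension 2 dans $\PP^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

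\bibitem{Kl} J. O. Kleppe, \emph{Families of low dimensional determinantal schemes}, J. Pure Appl. Algebra 215 (2011).

\bibitem{MP} M. Mella and E. Polastri, \emph{Equivalent birational embeddings}, Bull. Lond. Math. Soc. 41 (2009).

\bibitem{Pan} I. Pan, \emph{Une remarque sur la g\'en\'eration du groupe de Cremona}, Bol. Soc. Brasil. Mat. 30 (1999).

\bibitem{PRV} I. Pan, F. Ronga and T. Vust, \emph{Transformations birationnelles quadratiques de l'espace projectif complexe \`a trois dimensions}, Ann. Inst. Fourier 51 (2001).

\end{thebibliography}
\end{document}
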